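\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the gradient estimates for surfaces with $H\in L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Bourni and Tinaglia: a geodesic ball that is an embedded disk in $\R^3$, with bounded total curvature and with mean curvature small in $L^p$, $p>2$, is a graph on a definite scale about its center. We also reprove their companion result for immersed balls with small total curvature. The constants are explicit and depend on the data as in the original statements.
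\end{abstract}

\section{Introduction}

Building on work of Schoen-Simon~\cite{ss} and Colding-Minicozzi~\cite{cm}, Bourni and Tinaglia~\cite{bt} showed that integral bounds on the curvature of a geodesic ball control the oscillation of its normal. In this paper we give a simpler proof of their two main theorems.

We keep their setting: $M$ is a compact oriented smooth surface with boundary, immersed in $\R^3$, with Gauss map $\nu$, second fundamental form $A$, mean curvature $H=k_1+k_2$ and Gauss curvature $K_M=k_1k_2$. Thus
\begin{equation}\label{gauss}
|A|^2=H^2-2K_M,\qquad H^2\le 2|A|^2,\qquad |d\nu(v)|\le |A||v|.
\end{equation}
We write $d$ for the intrinsic distance, $\B_R(x)$ for the open geodesic ball and $|U|$ for the area of $U$. Every geodesic ball considered lies in $M\setminus\partial M$, and $\B_R$ stands for $\B_R(x_0)$. Unless it is said to be closed, a disk in $M$ is an open subset of $M\setminus\partial M$ homeomorphic to $\R^2$. The tilt of the tangent plane is measured by
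\[
g=\frac1{\sqrt2}\,|\nu-e_3|.
\]

The main theorem concerns embedded disks whose total curvature is bounded.

\begin{theorem}[{\cite[Theorem 1.1]{bt}}]\label{disk}
For $K>0$ and $p>2$ one can find positive constants $\gamma=\gamma(K)$ and $\e=\e(K,p)$ with this property. If $\B_R$ is an embedded disk, $r\in[0,1/4]$ and
\[
\int_{\B_R}|A|^2\le Kr^4,\qquad R^{\frac{p-2}{p}}\|H\|_{L^p(\B_R)}\le\e r^2,
\]
then $M$ can be rotated so that $g\le\frac54r$ on $\B_{\gamma R}$.
\end{theorem}

\begin{remark}
It is enough for $\B_R$ to be embedded and to lie in a disk on which $H$ is small in $L^2$; see Theorem~\ref{general}. The more general version of Theorem~\ref{disk} given in \cite{bt} is recovered in Remark~\ref{filled}.
\end{remark}

As in \cite{bt}, the proof rests on an estimate for small total curvature, in which the ball may be immersed and of any topological type.

\begin{theorem}[{\cite[Theorem 1.3]{bt}}]\label{small}
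There are absolute constants $c_1>0$ and $\beta\in(0,\frac12)$, and for each $p>2$ a constant $c_2=c_2(p)>0$, with this property. If $r\in[0,1]$ and
\[
\int_{\B_R}|A|^2\le c_1r^2,\qquad R^{\frac{p-2}{p}}\|H\|_{L^p(\B_R)}\le c_2r,
\]
then $M$ can be rotated so that $g\le r$ on $\B_{\beta R}$.
\end{theorem}

The proof of Theorem~\ref{small} in \cite{bt} uses the isoperimetric inequality on $M$, the degree of the Gauss map, an iteration over the level sets of $g$, and the formula for the length of geodesic circles beyond the cut locus, from which the topology of geodesic balls is controlled. None of these is needed here. We prove the estimate only on graphs, where it comes from Wirtinger's inequality, and then double the size of the graphs by induction. The first step is the classical argument of Morrey~\cite{mo} and Nirenberg~\cite{ni} for quasiconformal maps, which Simon~\cite{si} adapted to surfaces. The second is a variant of the point selection in the Choi-Schoen estimate~\cite{cs}. Another approach to small total curvature, valid in any codimension, uses conformal coordinates and blow-up; see Sun-Zhou~\cite{sz} and Buzano-Nguyen~\cite{bn}. We use no compactness argument.

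For Theorem~\ref{disk} we keep the plan of \cite[Section 1]{cm}: find an annulus with little curvature, and use embeddedness to find in it a curve that turns only once. The idea of applying the Gauss-Bonnet theorem to that curve is from \cite{bt0,bt}. In those papers the curve lies on a cylinder. To choose the cylinder one first shows that the normal is nearly constant on the whole annulus, and \cite{bt} then needs a graphical collar and an estimate for its Hessian. We cut with a sphere, which requires no choice of axis. The coarea formula then makes the normal nearly constant along the curve, and the geodesic curvature is given by an exact formula. Spherical slices also appear in the higher genus estimate of \cite[Section 1]{cm} and in Ilmanen's local Gauss-Bonnet estimate~\cite{il}. No result of the papers just mentioned is used in our proofs.

\section{An upper bound for the area of $\B_R$}

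The following bound is classical, cf.\ \cite[Section 1]{cm} and \cite[Section 2]{bt}. It can be proved one geodesic at a time, so the cut locus causes no difficulty.

\begin{lemma}\label{area}
Every geodesic ball satisfies $|\B_R|\le\big(\pi+\frac14\int_{\B_R}|A|^2\big)R^2$.
\end{lemma}

\begin{proof}
Let $c(\theta)$ be the smaller of $R$ and the cut distance from $x_0$ in the direction $\theta$. Polar coordinates $0<t<c(\theta)$ parametrize $\B_R$ up to a null set, with area element $J\,dt\,d\theta$. Here $J>0$, $J(0)=0$, $J'(0)=1$ and, by \eqref{gauss}, $J''=-K_MJ\le\frac12|A|^2J$. Integrating twice,
\[
J(t,\theta)\le t\Big(1+\frac12\int_0^{c(\theta)}|A|^2J\,ds\Big).
\]
Now integrate in $t$ and $\theta$.
\end{proof}

\section{Small total curvature implies flat}

In this section we prove Theorem~\ref{small}. Fix $p>2$ and set
\[
\E(\B_s(x))=\|A\|_{L^2(\B_s(x))}+\frac{p}{p-2}\,s^{\frac{p-2}p}\|H\|_{L^p(\B_s(x))}.
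\]
This quantity is scale invariant, and $\E(\B_s(x))\le\E(\B_R)$ when $\B_s(x)\subset\B_R$ and $s\le R$.

\begin{definition}
A ball $\B_s(x)$ is \emph{flat} if $|\nu-\nu(x)|\le\frac1{10}$ on it.
\end{definition}

Flat balls contain large graphs. This standard fact is proved in the Appendix.

\begin{lemma}\label{graph}
Let $\B_s(x)$ be flat and let $\Pi$ be the orthogonal projection of $\R^3$ onto $T_xM$. Then $\B_s(x)$ contains a graph $G\supset\B_{0.99s}(x)$ over the disk of radius $0.99s$ about $\Pi x$. Moreover $|\Pi v|\ge0.99|v|$ for $v$ tangent to $G$, and $|\Pi(y-x)|\ge0.99\,d(x,y)$ for $y\in G$.
\end{lemma}

We first estimate the normal on a ball that is already known to be flat.

\begin{lemma}\label{morrey}
If $\B_s(x)$ is flat and $d(x,y)\le s/3$, then $|\nu(y)-\nu(x)|\le9\,\E(\B_s(x))$.
\end{lemma}

\begin{proof}
We may assume $s=3$, $x=0$ and $\nu(x)=e_3$. Write $\E=\E(\B_3(x))$. By Lemma~\ref{graph} we can regard $\nu$, $|A|$ and $H$ as functions on the planar disk of radius $2.97$, and $y$ corresponds to a point of the closed unit disk. We integrate with respect to Lebesgue measure, which is at most the area measure of the graph. For each unit vector $\tau\in\R^2$,
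\begin{equation}\label{dnu}
|\partial_\tau\nu|\le\sqrt2\,|A|.
\end{equation}
Put $n=(\nu_1,\nu_2)=\Pi\nu$. The projection $\Pi$ conjugates $d\nu$ to $Dn$, so $\det Dn=K_M$.

For $|z|\le1$ and $0<\rho\le1$, let $D_\rho$ be the planar disk of radius $\rho$ about $z$, and let
\[
e(\rho)=\|A\|_{L^2(D_\rho)},\qquad h(\rho)=\|H\|_{L^2(D_\rho)}.
\]
If $\bar n$ is the mean of $n$ on $\partial D_\rho$ and $\tau$ is the unit tangent, then Stokes' theorem, Wirtinger's inequality and \eqref{dnu} give
\[
\Big|2\int_{D_\rho}K_M\Big|=\Big|\int_{\partial D_\rho}\det(n-\bar n,\partial_\tau n)\Big|\le\rho\int_{\partial D_\rho}|\partial_\tau n|^2\le2\rho\,(e^2)'.
\]
By \eqref{gauss}, $e^2\le h^2+2\rho(e^2)'$ and $h\le\sqrt2\,e$. Hence $e\le\sqrt2\,h+4\rho e'$ on the interval where $e>0$. H\"older's inequality gives $h\le\sqrt\pi\,\rho^{1-2/p}\|H\|_{L^p(\B_3(x))}$, and therefore
\[
\int_0^1\frac{e(\rho)}\rho\,d\rho\le4e(1)+\sqrt{2\pi}\,\frac p{p-2}\|H\|_{L^p(\B_3(x))}\le4\E.
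\]

Let $m(z,\rho)$ be the mean of $\nu$ over $D_\rho$. By \eqref{dnu}, both $\partial_\rho m$ and the derivative of $m$ in a unit $z$-direction are bounded by $\sqrt2$ times the mean of $|A|$ over $D_\rho$, hence by $e(\rho)/\rho$. Consequently
\[
|\nu(z)-m(z,1)|\le4\E\qquad\text{and}\qquad|m(z,1)-m(0,1)|\le\E
\]
for all $|z|\le1$, and so $|\nu(z)-\nu(0)|\le9\E$.
\end{proof}

When $\E$ is small the conclusion of Lemma~\ref{morrey} is much stronger than flatness, and this allows us to remove its hypothesis.

\begin{theorem}\label{linear}
If $\E(\B_R)\le10^{-4}$, then
\[
|\nu-\nu(x_0)|\le10^3\,\E(\B_R)\quad\text{on }\B_{0.9R}.
\]
In particular, $\B_{0.9R}$ is flat.
\end{theorem}

\begin{proof}
Let $\sigma(x)=R-d(x_0,x)$, and call $\lambda\in(0,0.9]$ \emph{good} if $\B_{\lambda\sigma(x)}(x)$ is flat for every $x\in\B_R$. All sufficiently small $\lambda$ are good, because $|A|$ is bounded on $M$.

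Suppose that $\lambda\le0.9$ and that $\lambda/2$ is good. Let $x\in\B_R$ and $y\in\B_{\lambda\sigma(x)}(x)$, and join them by a curve shorter than $\lambda\sigma(x)$. Each point $z$ of the curve has $\sigma(z)\ge\sigma(x)/10$. So, with $s=\lambda\sigma(x)/20$, the ball $\B_s(z)$ is flat and lies in $\B_R$. Cut the curve into $60$ arcs of length at most $s/3$ and apply Lemma~\ref{morrey} to each. This gives
\begin{equation}\label{chain}
|\nu(y)-\nu(x)|\le540\,\E(\B_R)\le\tfrac1{10},
\end{equation}
so $\lambda$ is good.

Starting from $0.9\cdot2^{-k}$ with $k$ large, we reach $\lambda=0.9$ in $k$ steps. The theorem is \eqref{chain} for this $\lambda$ and $x=x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Take $\beta=\frac14$, $c_1=10^{-9}$ and
\begin{equation}\label{c2}
c_2=10^{-5}\,\frac{p-2}p.
\end{equation}
Then $\E(\B_R)\le10^{-4}r$. Rotate so that $\nu(x_0)=e_3$ and apply Theorem~\ref{linear}.
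\end{proof}

\section{Flatness of embedded disks, when $\|A\|_{L^2}$ is bounded}

In this section we prove Theorem~\ref{disk}. The main step shows that, in an embedded disk, the curvature inside a nearly flat annulus is controlled by $H$ and by the curvature of the annulus.

\begin{lemma}\label{hole}
Let $\B_8$ be embedded and contained in a disk $\Delta\subset M$, and let $\An=\B_8\setminus\B_{1/10}$. Suppose that
\[
\|A\|_{L^2(\An)}+\frac p{p-2}\,8^{\frac{p-2}p}\|H\|_{L^p(\B_8)}\le10^{-4}\qquad\text{and}\qquad a:=\int_\An|A|\le\frac18.
\]
Then
\[
\int_{\B_1}|A|^2\le\int_\Delta H^2+105\,a.
\]
\end{lemma}

\begin{proof}
Place $x_0$ at the origin. Write $d(x)=d(x_0,x)$, and let $x^T$ be the projection of the position vector $x$ onto $T_xM$.

\smallskip
\noindent\emph{Step 1: transversality to spheres.} We claim that
\begin{equation}\label{trans}
|x^T|>\tfrac12d(x)\ge\tfrac12|x|\qquad\text{whenever }1\le d(x)\le4.
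\end{equation}
Put $\ell=d(x)$. Since $\B_{0.9\ell}(x)\subset\An$, Theorem~\ref{linear} shows that $\B_{0.81\ell}(x)$ is flat. On a shortest geodesic from $x_0$ to $x$, take the point $y$ with $d(y)=0.2\ell$. Then $d(x,y)=0.8\ell<0.99\cdot0.81\ell$, so Lemma~\ref{graph} gives
\[
|x^T|\ge|\Pi(x-y)|-|y|\ge0.99\cdot0.8\ell-0.2\ell>\ell/2.
\]

\smallskip
\noindent\emph{Step 2: choice of a curve.} For $1<t<2$, the compact set
\[
\Sigma_t=\{x\in M: d(x)\le4,\ |x|\le t\}
\]
contains $\B_1$. By \eqref{trans}, it lies in $\B_4$ and is a smooth domain whose boundary $\B_4\cap\{|x|=t\}$ is contained in $\An$. Since $|\nabla|x||\le1$, the coarea formula provides a $t$ with $\int_{\partial\Sigma_t}|A|\le a$.

The component of $\Sigma_t$ containing $\B_1$ is a compact connected domain in the topological plane $\Delta$. Its outer boundary curve $\Gamma$ therefore bounds a closed disk $D$ with $\B_1\subset D\subset\Delta$. The outward conormal of $D$ is $\eta=x^T/|x^T|$. As $\int_\Gamma|A|\le a$, we can rotate about the origin so that
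\[
|\nu-e_3|\le a\quad\text{on }\Gamma.
\]

\smallskip
\noindent\emph{Step 3: the curve turns once.} Along $\Gamma$ put $v=\nu\times x$ and $w=e_3\times x$. The vector $v$ is tangent to $\Gamma$, and
\[
|v|=|x^T|\ge t/2,\qquad|v-w|\le at,\qquad|w|\ge t/4.
\]
In particular $\Gamma$ misses the $x_3$-axis. Parametrize it by arclength, with $x'=v/|v|$. The polar angle $\theta$ about that axis satisfies $\theta'=x'\cdot w/|w|^2$, so
\[
|x^T|\,\theta'=\frac{v\cdot w}{|w|^2}\ge1-\frac{|v-w|}{|w|}\ge1-4a.
\]
Because $\B_8$ is embedded, $\Gamma$ is a simple closed curve on the sphere $\{|x|=t\}$ with its poles removed. It therefore winds at most once around the axis, that is, $\int_\Gamma\theta'\le2\pi$. Using $a\le\frac18$, we obtain
\begin{equation}\label{once}
\int_\Gamma\frac1{|x^T|}\le\frac{2\pi}{1-4a}\le2\pi+16\pi a.
\end{equation}

\smallskip
\noindent\emph{Step 4: Gauss-Bonnet.} Write $x''=-k_g\eta+k_n\nu$, where $k_g$ is the geodesic curvature of $\partial D$ and $|k_n|\le|A|$. Differentiating $|x|^2=t^2$ twice gives $x\cdot x''=-1$. Hence
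\[
k_g=\frac{1+k_n\,x\cdot\nu}{|x^T|}\le\frac1{|x^T|}+2|A|.
\]
By \eqref{gauss}, the Gauss-Bonnet theorem and \eqref{once},
\[
\int_D|A|^2=\int_DH^2+2\Big(\int_\Gamma k_g-2\pi\Big)\le\int_\Delta H^2+(32\pi+4)\,a.
\]
Since $\B_1\subset D$ and $32\pi+4<105$, the lemma follows.
\end{proof}

A bound on the total curvature always provides an annulus to which Lemma~\ref{hole} applies.

\begin{theorem}\label{general}
For each $K>0$ there is $\gamma=\gamma(K)\in(0,1)$ with this property. Let $p>2$ and $r\in[0,1]$, and let $c_2$ be given by \eqref{c2}. If $\B_R$ is embedded and contained in a disk $\Delta\subset M$, and
\[
\int_{\B_R}|A|^2\le Kr^4,\qquad\|H\|_{L^2(\Delta)}\le c_2r^2,\qquad R^{\frac{p-2}p}\|H\|_{L^p(\B_R)}\le c_2r^2,
\]
then $|\nu-\nu(x_0)|\le r/10$ on $\B_{\gamma R}$.
\end{theorem}

\begin{proof}
Let $\Lambda=(\pi+K/4)^{1/2}$. Choose an integer $N=N(K)\ge1$ so large that
\[
840\,\Lambda\sqrt{K/N}\le10^{-9},
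\]
and set $\gamma=80^{-N}$. The $N$ annuli $\B_{80^{-j}R}\setminus\B_{80^{-j-1}R}$, $0\le j<N$, are disjoint, so on one of them $\int|A|^2\le Kr^4/N$. Rescale so that this one is $\An=\B_8\setminus\B_{1/10}$. Then $R\ge8$ and $\gamma R\le\frac1{10}$.

Lemma~\ref{area} gives $|\An|\le64\Lambda^2$. Thus
\[
\|A\|_{L^2(\An)}\le10^{-9},\qquad105\int_\An|A|\le840\,\Lambda\sqrt{K/N}\,r^2\le10^{-9}r^2.
\]
By \eqref{c2} the hypotheses of Lemma~\ref{hole} hold, and it yields
\[
\int_{\B_1}|A|^2\le c_2^2r^4+10^{-9}r^2\le2\cdot10^{-9}r^2.
\]
Hence $\E(\B_1)\le10^{-4}r$. Theorem~\ref{linear} now gives the estimate on $\B_{0.9}\supset\B_{\gamma R}$.
\end{proof}

The main theorem is the case $\Delta=\B_R$.

\begin{proof}[Proof of Theorem~\ref{disk}]
Take $\gamma$ and $\Lambda$ as above, and let $\e=c_2/\Lambda$. By H\"older's inequality and Lemma~\ref{area},
\[
\|H\|_{L^2(\B_R)}\le|\B_R|^{\frac{p-2}{2p}}\|H\|_{L^p(\B_R)}\le\Lambda R^{\frac{p-2}p}\|H\|_{L^p(\B_R)}\le c_2r^2.
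\]
Rotate so that $\nu(x_0)=e_3$ and apply Theorem~\ref{general} with $\Delta=\B_R$.
\end{proof}

\begin{remark}\label{filled}
Theorem~\ref{general} also gives \cite[Theorem 4.4]{bt}. There $M$ is embedded and simply connected, and $\B_R^*$ is the disk obtained by filling in the holes of $\B_R$. The hypothesis on $H$, in the scale invariant form used in the proof in \cite{bt}, is
\[
|\B_R^*|^{\frac{p-2}{2p}}\|H\|_{L^p(\B_R^*)}\le\e r^2,
\]
and the conclusion is the bound on $g$ on a smaller filled ball.

Take $\e=\gamma c_2$, $\Delta=\B_R^*$ and $R'=\min\{R,|\Delta|^{1/2}/\gamma\}$. Theorem~\ref{general} applies to $\B_{R'}$, so $\B_{\gamma R'}$ is flat. The graph given by Lemma~\ref{graph} has area greater than $(\gamma R')^2$ and lies in $\Delta$, which forces $R'=R$. Its part over the concentric closed disk of radius $\gamma R/2$ is a closed disk containing $\B_{\gamma R/2}$, and so it contains $\B^*_{\gamma R/2}$. Thus $|\nu-\nu(x_0)|\le r/10$ on $\B^*_{\gamma R/2}$.
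\end{remark}

\section{Appendix}

It remains to prove the graph lemma, a version of which is in \cite[Appendix]{bt}.

\begin{proof}[Proof of Lemma~\ref{graph}]
Assume $x=0$ and $\nu(x)=e_3$. On $\B_s(x)$ we have $\nu_3=1-\frac12|\nu-e_3|^2>0.99$. So $\Pi$ is a local diffeomorphism there, and $|\Pi v|\ge0.99|v|$ for tangent vectors $v$.

Given $z\in\R^2$ with $|z|<0.99s$, lift the segment from $0$ to $z$ through $\Pi$, starting at $x$. For as long as the lift exists, its length is at most $|z|/0.99<s$. It therefore stays in a compact subset of $\B_s(x)$ and extends over the whole segment. The lift solves an ordinary differential equation depending smoothly on $z$, so its endpoint $f(z)$ is a smooth function of $z$, with
\[
\Pi f(z)=z,\qquad d(x,f(z))\le|z|/0.99.
\]
Let $G$ be the image of $f$. Any curve starting at $x$ and shorter than $0.99s$ projects into the domain of $f$, so by uniqueness of lifts it lies in $G$. Hence $\B_{0.99s}(x)\subset G$.
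\end{proof}

\end{document}
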